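# Optimal Extinction in the Matchbox Two-Sector Model: A Short Proof of the Complete Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract:** Deng, Fujio and Khan (2022) determine the optimal policy of the two-sector Leontief growth model when $\delta$-normality fails. This note proves their characterization without guessing the value function. (i) Concavity reduces the planner's problem to the choice of a target stock. (ii) A linear recursion for the net marginal value of capital locates the target. (iii) Each bifurcation value of the discount factor is the zero of an explicit increasing function. One argument covers durable and circulating capital, sustainable and unsustainable technologies, and the bifurcation values themselves.

*Journal of Economic Literature* Classification Numbers: C61, D90, O41

*Key Words:* extinction, two-sector model, target stock, concavity, bifurcation

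*Running Title:* A Short Proof of Optimal Extinction

> *It is an error to believe that rigor in the proof is the enemy of simplicity.*
> Hilbert (1902)

## 1 Introduction

Khan and Mitra (1986) showed that $\delta$-normality guarantees a non-trivial stationary optimal stock. Deng, Fujio and Khan (2022), henceforth DFK, ask what happens to the two-sector Leontief (RSL) economy without that guarantee. They find that capital dies out whenever the discount factor is below the normality threshold. Their main theorem concerns a capital-intensive investment-good sector, where the planner may invest on the way to extinction. The policy then changes along an increasing sequence $\mu_0<\mu_1<\cdots$ of discount factors. This is their Theorem 3, together with the explicit description in their Propositions 2–4, A1 and A2.[^1]

DFK proceed by guess-and-verify. Their candidate value function has five branches, two of which are infinite families. They check the Bellman equation branch by branch, and again for circulating capital. They obtain the thresholds from the first two derivatives of an auxiliary polynomial, with three cases according to the position of a spurious root. I know of no other proof.

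The proof given here has three steps. First, a bound on the slope of the value function shows that investment is never pushed so far as to leave labor idle. In the remaining range its unit cost is constant, so the planner aims at a target stock that is independent of the current one. Second, up to and just past the target, the Bellman equation gives each slope of the value function from the preceding slope. Concavity lets us stop as soon as investment ceases to pay, so the rest of the value function is never computed. Third, the function defining $\mu_n$ becomes increasing, term by term, when divided by $\delta^{n+1}$. Only Lemmas 1–3 and Proposition 1 below are needed for the main result, Theorem 2, and no result of DFK is assumed.

The tools have a long history. Target-stock rules go back to inventory theory (Bellman, Glicksberg and Gross, 1955). For related arguments in growth and resource models, see Spence and Starrett (1975), Mendelssohn and Sobel (1980), and Kamihigashi and Roy (2006). Lemma 1 is a value-loss argument of the kind surveyed by McKenzie (1986). Khan and Mitra (2007, 2012) use the concave value function to study optimal policy and its bifurcations when investment requires no capital. Division by a power is the usual proof of the one-sign-change case of Descartes' rule. For the RSL model under $\delta$-normality, see Nishimura and Yano (1995) and Fujio, Lei, Deng and Khan (2021).

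The characterization, the functions $z_n$ and both sequences of thresholds are due to DFK. In their proof the $z_n$ occur as slopes of the candidate objective, and their Section 4.2 gives informally the cost-benefit comparison behind Theorem 1 below. The contribution of this note is the shorter derivation.

Section 2 sets up the model. Sections 3 and 4 treat extinction without and with investment, Section 5 treats the special cases, and Section 6 concludes. The proofs are in the Appendix.

[^1]: All numbering and comparisons refer to the arXiv version of DFK. I have not consulted the later journal version, "On optimal extinction in the matchbox two-sector model," in *Economic Theory*.

## 2 The Model and Preliminaries

### 2.1 The Model

One unit of labor is available in each period. Combined with $a_C>0$ units of capital, a unit of labor yields one unit of consumption. Combined with $a_I>0$ units of capital, it yields $b>0$ units of new capital. Capital depreciates at rate $d\in(0,1]$, and the discount factor is $\delta\in(0,1)$. Put

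$$
s=1-d,\qquad \Delta=a_I-a_C,\qquad q=\frac{a_I}{a_Cb},\qquad \theta=s+\frac b{a_I},\qquad \mu_0=\Big(s+\frac b{a_C}\Big)^{-1}.
$$

From a stock $x\ge0$ the planner chooses the next stock $x'$ in

$$\Gamma(x)=\big[\,sx,\ sx+b\min\{1,x/a_I\}\,\big].$$

With investment $i=x'-sx$, utility equals consumption:

$$
u(x,x')=\min\Big\{1-\frac ib,\ \frac x{a_C}-qi\Big\}. \tag{1}
$$

The first entry is the labor constraint and the second is the capital constraint. The set $\Gamma(x)$ consists of exactly those $x'\ge sx$ for which (1) is non-negative.

A *program* from $x_0$ is a sequence with $x_{t+1}\in\Gamma(x_t)$ for all $t$. It is *optimal* if it maximizes $\sum_{t\ge0}\delta^tu(x_t,x_{t+1})$ among programs from $x_0$. As in DFK, the standing assumption is the failure of $\delta$-normality, which in this model reads

$$\delta\le1/\theta.$$

The limiting case $a_I=0$ has $\theta=\infty$ and so does not arise.

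### 2.2 Basic Geometry

For $\Delta\ne0$, define the affine map

$$
f(x)=sx+\frac{b(x-a_C)}{\Delta},\qquad\text{with slope }\ \lambda=s+\frac b\Delta .
$$

Its graph is the line of full utilization of both factors, because

$$
\Big(\frac x{a_C}-qi\Big)-\Big(1-\frac ib\Big)=\frac{\Delta}{a_Cb}\,\big(f(x)-x'\big). \tag{2}
$$

For the rest of this subsection let $a_I>a_C$, so that $\lambda>\theta$ and $q>1/b$. Define

$$
F(x)=\begin{cases} sx & \text{for } x\le a_C,\\ f(x) & \text{for } a_C\le x\le a_I,\\ sx+b & \text{for } x\ge a_I.\end{cases}
$$

The function $F$ is non-decreasing. Also $F(x)\in\Gamma(x)$, since in the middle range $u(x,f(x))=(a_I-x)/\Delta\ge0$. Equation (2) gives two facts.

**(a)** If $x\ge a_C$, then $u(x,x')=1-i/b$ for $x'\in[sx,F(x)]$, because $F(x)\le f(x)$.

**(b)** On the part of $\Gamma(x)$ to the right of $F(x)$, the function $u(x,\cdot)$ has slope $-q$. Indeed, this part is empty if $x\ge a_I$, and $F(x)\ge f(x)$ otherwise.

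Finally, define stocks $k_n$ by $k_0=a_C$ and $f(k_{n+1})=k_n$. Since $f(k_1)-f(k_0)=da_C$,

$$
k_{n+1}-k_n=da_C\,\lambda^{-(n+1)}>0. \tag{3}
$$

Let $I_0=[0,k_0]$ and $I_n=[k_{n-1},k_n]$ for $n\ge1$. Then $f$ maps $I_{n+1}$ into $I_n$ for every $n\ge 0$. In the notation of DFK, $\lambda=-\zeta$ and $k_n=x_n$.

### 2.3 Preliminaries

Let $V(x)$ be the supremum of discounted utility over programs from $x$, so that $0\le V\le1/(1-\delta)$. A unit of capital employed in the consumption-good sector throughout its life is worth

$$p=\frac1{a_C(1-\delta s)}.$$

The return $\delta p$ compares with the two marginal costs of investment in (1) as follows:

$$
q-\delta p=\frac{q\,(1-\delta\theta)}{1-\delta s},\qquad \frac1b-\delta p=\frac{1-\delta/\mu_0}{b\,(1-\delta s)}. \tag{4}
$$

Below, a *slope* is a difference quotient. No differentiability is assumed.

**Lemma 1.** *The function $V$ is concave and continuous, and $V(x)\le px$, with equality on $[0,a_C]$. Every slope of $V$ is at most $p$.*

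Splitting off the first period gives the Bellman equation

$$V(x)=\max_{x'\in\Gamma(x)}\{u(x,x')+\delta V(x')\},$$

where the maximum is attained by continuity. The set $h(x)$ of maximizers is the *optimal policy correspondence*. Since $V$ is bounded, the utility of a program falls short of $V(x_0)$ by

$$\sum_{t\ge0}\delta^t\big[V(x_t)-u(x_t,x_{t+1})-\delta V(x_{t+1})\big].$$

Hence a program is optimal if and only if $x_{t+1}\in h(x_t)$ for all $t$.

Following DFK, there is *extinction without investment* if $h(x)=\{sx\}$ for all $x$. There is *extinction with investment* if every optimal program converges to zero and some $h(x)$ contains a point above $sx$.

## 3 Optimal Extinction without Investment

A unit of investment costs at least $\min\{1/b,q\}$ and returns at most $\delta p$. This gives the first result.

**Theorem 1.** *If $\delta<\min\{\mu_0,1/\theta\}$, there is extinction without investment.*

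The hypothesis reads $\delta<1/\theta$ when $a_C\ge a_I$, and $\delta<\mu_0$ when $a_C<a_I$. The theorem therefore contains Theorems 1 and 2 of DFK and the first part of their Proposition 9.

## 4 Optimal Extinction with Investment

Throughout this section $a_I>a_C$.

### 4.1 Thresholds for the Discount Factor

For $n\ge0$, the rational functions of DFK are

$$
z_n(\delta)=-\frac1b-\frac\delta\Delta\sum_{j=0}^{n-1}(\delta\lambda)^j+\frac{\delta(\delta\lambda)^n}{a_C(1-\delta s)}. \tag{5}
$$

Since $\theta>s$, they are defined on all of $[0,1/\theta]$, even when $1/\theta\ge1$. Using $\lambda/b-1/\Delta=s/b$, we can rewrite (5) as

$$
z_0=\delta p-\frac1b,\qquad z_{n+1}=\delta\lambda\,z_n-\frac{1-\delta s}{b}. \tag{6}
$$

By (4), the zero of $z_0$ is the number $\mu_0$ already defined.

**Proposition 1.** *Each $z_n$ has exactly one zero $\mu_n$ in $[0,1/\theta]$. It is negative to the left of $\mu_n$ and positive to the right. Moreover $0<\mu_0<\mu_1<\cdots<1/\theta$ and $\mu_n\to1/\theta$.*

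### 4.2 The Target Stock: Bifurcation Results

Define the value of tomorrow's capital net of its labor cost, and the set of *targets*, by

$$G(x)=\delta V(x)-\frac xb,\qquad K=\operatorname*{arg\,max}_{x\ge0}G(x).$$

The function $G$ is continuous and concave, with $G(0)=0$ and $G(x)\to-\infty$ as $x\to\infty$. Hence $K$ is a non-empty compact interval. To its left $G$ is strictly increasing, and to its right $G$ is strictly decreasing.

**Lemma 2.** *If $\delta<1/\theta$, then $h(x)$ is the set of maximizers of $G$ on $[sx,F(x)]$. If $\delta\le1/\theta$ and $x\ge a_C$, then*

$$
G(x)=\delta-\frac{1-\delta s}{b}\,x+\delta\max_{[sx,F(x)]}G. \tag{7}
$$

While $G$ is still rising, the maximum in (7) is attained at the right endpoint. Taking slopes then turns (7) into (6), and this is the main step of the proof.

**Lemma 3.** *Let $n\ge0$, and suppose that $z_j(\delta)\ge0$ for all $j<n$. Then $k_n<a_I$, and $G$ is affine on $I_n$ with slope $z_n(\delta)$.*

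The first negative $z_n$ therefore locates the target, and the target determines the policy.

**Theorem 2.** *Let $a_I>a_C$, $0<d\le1$ and $\mu_0\le\delta<1/\theta$. Let $n\ge1$ be the integer with $\mu_{n-1}\le\delta<\mu_n$.*

*(i) If $\delta>\mu_{n-1}$, then $K=\{k_{n-1}\}$. If $\delta=\mu_{n-1}$, then $K=I_{n-1}$.*

*(ii) For every $x\ge0$,*

$$
h(x)=\{g_k(x):k\in K\},\qquad\text{where}\quad g_k(x)=\max\big\{sx,\ \min\{f(x),k\}\big\}. \tag{8}
$$

*(iii) Every optimal program invests in at most $n$ periods and converges to zero. Some optimal program from $k_n$ invests in exactly $n$ periods. In particular, there is extinction with investment.*

For $\mu_{n-1}<\delta<\mu_n$, formula (8) is the policy function

$$
g(x)=\begin{cases}
(1-d)x & \text{for } 0\le x\le a_C,\\[2pt]
-\zeta x+\dfrac{a_Cb}{a_C-a_I} & \text{for } a_C<x\le k_n,\\[6pt]
k_{n-1} & \text{for } k_n<x\le k_{n-1}/(1-d),\\[2pt]
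(1-d)x & \text{for } x>k_{n-1}/(1-d),
\end{cases}
$$

where $k_{n-1}/(1-d)=\infty$ if $d=1$. This gives Propositions 3 and 4 of DFK. At $\delta=\mu_{n-1}$, formula (8) gives the correspondences in their Propositions A1 and A2. Part (iii) contains their Theorem 3, without the restriction $\theta\ge1$.

## 5 Optimal Policy: Some Special Cases

### 5.1 An Unsustainable Technology: $\theta<1$

Theorems 1 and 2 already cover this case, and so contain Propositions 5 and 6 of DFK. Since $\mu_n\to1/\theta>1$, only finitely many thresholds are admissible discount factors. The recursion also tells us which ones.

**Proposition 2.** *Let $a_I>a_C$ and $\theta<1$. Then $\mu_n<1$ if and only if $dk_n<b$.*

### 5.2 The Knife-edge: $\delta=1/\theta$

Here $\theta>1$ and $\delta p=q$, so investment that leaves labor idle can break even. If $a_I>a_C$, then $\lambda>1$, and $k_n$ increases to the fixed point $\hat x=a_Cb/(b-d\Delta)$ of $f$. The next result is Propositions 7 and 8 of DFK and the rest of their Proposition 9.

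**Proposition 3.** *Let $\delta=1/\theta$.*

*(i) If $a_C=a_I$, then $h(x)=\{sx\}\cup\{x'\in\Gamma(x):x'\le a_C\}$.*

*(ii) If $a_C>a_I$, then $h(x)=\{sx\}\cup\{x'\in\Gamma(x):x'\le\min\{a_C,f(x)\}\}$.*

*(iii) If $a_C<a_I$, then $h(x)=[F(x),\min\{\theta x,\hat x\}]$ for $x\le\hat x$, and $h(x)=\{\max\{sx,\hat x\}\}$ for $x>\hat x$.*

### 5.3 A Numerical Example

The policy can be found without computing any threshold. Take DFK's parameters $b=1$, $a_C=2/3$, $a_I=4/3$, $d=1/2$ and $\delta=0.7$. Then $f(x)=2x-1$, and (6) reads $z_{n+1}=1.4\,z_n-0.65$. Thus

$$z_0=\tfrac{8}{13},\qquad z_1=\tfrac{11}{52},\qquad z_2=-\tfrac{23}{65}.$$

The target is $k_1=5/6$, and the optimal policy is $g(x)=\max\{x/2,\min\{2x-1,5/6\}\}$.

## 6 Concluding Remarks

The bifurcations found by DFK describe the maximizer of a concave function moving from one kink to the next. The stocks $k_n$ depend only on the technology, and the discount factor selects the one at which the slope changes sign.

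The induction relies on $f$ being increasing, so that each interval $I_{n+1}$ is sent into one where the slope is already known. When $a_C>a_I$ the full-utilization line can slope downward. The argument makes no claim about that case under $\delta$-normality, where optimal cycles and chaos occur.

## A Appendix

### A.1 Proofs of the Main Results

***Proof of Lemma 1.*** The graph of $\Gamma$ is convex and $u$ is concave. Taking convex combinations of programs shows that $V$ is concave, and hence continuous on $(0,\infty)$.

By (4), $\delta p\le q$. Since $1/a_C+\delta sp=p$, the capital constraint in (1) gives

$$
u(x,x')+\delta px'\ \le\ px-(q-\delta p)\,i\ \le\ px. \tag{A.1}
$$

Multiplying by $\delta^t$ and summing along any program yields $V(x)\le px$. If $x\le a_C$, never investing earns $\sum_t(\delta s)^tx/a_C=px$. Thus $V(x)=px$ on $[0,a_C]$. This gives continuity at $0$ and, by concavity, the bound on slopes. ∎

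***Proof of Theorem 1.*** By (1) and Lemma 1, every slope of $u(x,\cdot)+\delta V$ is at most $\delta p-\min\{1/b,q\}$. This number is negative by (4). So the only maximizer is the left endpoint $sx$ of $\Gamma(x)$. ∎

***Proof of Proposition 1.*** By (5),

$$
\frac{z_n(\delta)}{\delta^{n+1}}=-\frac1{b\,\delta^{n+1}}-\frac1\Delta\sum_{j=0}^{n-1}\frac{\lambda^j}{\delta^{\,n-j}}+\frac{\lambda^n}{a_C(1-\delta s)}.
$$

Every term on the right is non-decreasing on $(0,1/\theta]$, and the first is strictly increasing. So $z_n$ has at most one zero, with negative values before it and positive values after it.

Next, (5) gives

$$z_1-z_0=\delta\Big[(\delta\lambda-1)p-\frac1\Delta\Big]=\delta\Big[\frac{\delta bp}{\Delta}-\frac1{a_C}-\frac1\Delta\Big]=-\frac{\delta b}{\Delta}(q-\delta p),$$

and therefore, by (6),

$$
z_{n+1}-z_n=-(\delta\lambda)^n\,\frac{\delta b}{\Delta}\,(q-\delta p). \tag{A.2}
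$$

At $\delta=1/\theta$ we have $\delta p=q$, so $z_n=z_0=q-1/b>0$. Since $z_n(0)=-1/b$, the zero $\mu_n$ exists and lies in $(0,1/\theta)$.

For $0<\delta<1/\theta$, the right side of (A.2) is negative by (4). Hence $z_{n+1}(\mu_n)<0$, which means $\mu_n<\mu_{n+1}$.

Finally, fix $\delta\in(1/\lambda,1/\theta)$. Then $\delta\lambda>1$, so $z_n(\delta)\to-\infty$ by (A.2), and $\mu_n>\delta$ for all large $n$. Hence $\mu_n\to1/\theta$. ∎

***Proof of Lemma 2.*** By (b) and Lemma 1, the slopes of $u(x,\cdot)+\delta V$ to the right of $F(x)$ are at most $\delta p-q$. By (4), the maximum is therefore attained on $[sx,F(x)]$, and only there if $\delta<1/\theta$.

If $x<a_C$, this interval is a single point. If $x\ge a_C$, then by (a), on this interval,

$$u(x,x')+\delta V(x')=1+\frac{sx}b+G(x').$$

This proves the first assertion. It also gives $V(x)=1+sx/b+\max_{[sx,F(x)]}G$ for $x\ge a_C$. Multiplying by $\delta$ and subtracting $x/b$ yields (7). ∎

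***Proof of Lemma 3.*** The case $n=0$ follows from Lemma 1 and $a_C<a_I$. Suppose that the conclusion holds for $n$ and that $z_n\ge0$. By concavity, $G$ is non-decreasing on $[0,k_n]$, so there is a target $k\ge k_n\ge a_C$.

For any target $k\ge a_C$, the maximum in (7) is at most $G(k)$, and $G(k)\ge G(0)=0$. Hence

$$
0\le(1-\delta)\,G(k)\le\delta-\frac{1-\delta s}{b}\,k. \tag{A.3}
$$

It follows that

$$f(k_{n+1})-sk_{n+1}=k_n-sk_{n+1}\le(1-s)k_n\le(1-\delta s)k\le\delta b<b.$$

By the definition of $f$, this says that $k_{n+1}<a_I$.

Now let $x\in I_{n+1}$. Then $F(x)=f(x)\in I_n$. As $G$ is non-decreasing on $[0,k_n]$, equation (7) becomes

$$G(x)=\delta-\frac{1-\delta s}{b}\,x+\delta\,G(f(x)).$$

So $G$ is affine on $I_{n+1}$ with slope $\delta\lambda z_n-(1-\delta s)/b$, which is $z_{n+1}$ by (6). ∎

***Proof of Theorem 2.*** (i) By Proposition 1, $z_j>0$ for $j<n-1$, and $z_{n-1}\ge0>z_n$. Moreover $z_{n-1}=0$ exactly when $\delta=\mu_{n-1}$. By Lemma 3, the concave function $G$ has slopes $z_0,\dots,z_n$ on $I_0,\dots,I_n$. This identifies $K$.

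(ii) The function $G$ rises strictly up to $K$, is constant on $K$, and falls strictly after it. Its maximizers on $[sx,F(x)]$ are therefore the projections of the points of $K$ onto that interval. By Lemma 2,

$$h(x)=\big\{\max\{sx,\min\{F(x),k\}\}:k\in K\big\}.$$

Replacing $F$ by $f$ does not change this expression. For $x\le a_C$, both versions give $sx$. On $[a_C,a_I]$, we have $F=f$. For $x\ge a_I$, both $F(x)$ and $f(x)$ are at least $f(a_I)>f(k_n)=k_{n-1}\ge k$, since $k_n<a_I$ by Lemma 3.

(iii) Take an optimal program. By (8), $x_{t+1}=sx_t$ as long as $sx_t>k_{n-1}$. So there is a first date $T$ with $sx_T\le k_{n-1}$, and (8) gives $x_{T+1}\le k_{n-1}$.

Whenever $x_t\le k_j$ with $1\le j\le n$, we have $x_{t+1}\le F(x_t)\le F(k_j)=k_{j-1}$. Hence $x_{T+n}\le a_C$, and from then on $x_{t+1}=sx_t$. Investment is thus confined to the dates $T,\dots,T+n-1$, and $x_t\to0$.

Finally, the optimal rule $g_{k_{n-1}}$ sends $k_j$ to $k_{j-1}=f(k_j)>sk_j$ for $1\le j\le n$. Starting from $k_n$, it invests in exactly $n$ periods. ∎

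### A.2 Proofs for the Special Cases

***Proof of Proposition 2.*** We claim that

$$z_n(1)=\frac{\lambda^n(b-dk_n)}{a_Cbd}.$$

Both sides equal $1/(a_Cd)-1/b$ for $n=0$. Both satisfy the recursion $w_{n+1}=\lambda w_n-d/b$, the left side by (6) and the right side by (3). This proves the claim. By Proposition 1, $\mu_n<1$ if and only if $z_n(1)>0$. ∎

***Proof of Proposition 3.*** (i) and (ii). Here $\delta p=q\le1/b$. For $x>a_C$, the first entry of (1) is strictly below the second, so the first inequality in (A.1) is strict. Taking $x'\in h(x)$ gives $V(x)\le u(x,x')+\delta px'<px$. By concavity, every slope of $V$ to the right of $a_C$ is then less than $p$.

The slopes of $u(x,\cdot)$ are at most $-q$, and those of $\delta V$ are at most $q$. Thus $sx\in h(x)$. A feasible $x'>sx$ is optimal exactly when both bounds are attained throughout $[sx,x']$. For $V$, this means $x'\le a_C$. For $u$, it is automatic if $\Delta=0$, and by (2) it means $x'\le f(x)$ if $\Delta<0$.

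(iii) By (A.2), every $z_n$ equals $q-1/b>0$. By Lemma 3, $G$ has this slope on $[0,\hat x]$, so $K\subset[\hat x,\infty)$. Since $f(a_I)=\theta a_I>a_I$ and $\lambda>1$, we have $\hat x<a_I$, and so $F(\hat x)=\hat x$. Equation (7) now gives

$$(1-\delta)\,G(\hat x)=\delta-\frac{1-\delta s}{b}\,\hat x.$$

Comparison with (A.3) excludes any target above $\hat x$. Hence $K=\{\hat x\}$.

Thus $\delta V$ has slope $q$ below $\hat x$, and slopes less than $1/b$ above $\hat x$. By (a) and (b), the objective $u(x,\cdot)+\delta V$ on $\Gamma(x)$ rises strictly below $\min\{F(x),\hat x\}$, is constant from there to $\hat x$, and falls strictly above $\hat x$. If $x\le\hat x$, then $F(x)\le\hat x$ and $\Gamma(x)=[sx,\theta x]$, so $h(x)=[F(x),\min\{\theta x,\hat x\}]$. If $x>\hat x$, then $F(x)\ge\hat x$, so $h(x)=\{\max\{sx,\hat x\}\}$. ∎
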